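\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hht{\mathcal{T}}

\begin{document}

\title{\bf\Large A complete intersection theorem\\ for families with given covering number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family is \emph{$t$-intersecting} if any two of its members share at least $t$ points. Its \emph{covering number} is the least size of a set meeting all its members. For every $t$ and every $2\le s\le t+1$ we determine the largest $t$-intersecting $k$-graphs on $n>2k-t$ points with covering number at least $s$, apart from finitely many pairs $(n,k)$. The case $s=2$ goes back to Hilton and Milner, Frankl, and Ahlswede and Khachatrian. The statement becomes false for every $s\ge t+2$. As a consequence, for every $r\ge3$ and \emph{every} $s$ we determine the largest $r$-wise intersecting $k$-graphs with covering number at least $s$ for all $n\ge rk$, again with finitely many exceptions.
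\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. A \emph{$k$-graph} is a family $\hf\subset\binom{[n]}{k}$, and its members are its \emph{edges}. It is \emph{$t$-intersecting} if $|F\cap F'|\ge t$ for all $F,F'\in\hf$. The basic examples are the Frankl families
\[
\ha_i=\ha_i(n,k,t)=\Big\{F\in\binom{[n]}{k}\colon |F\cap[t+2i]|\ge t+i\Big\},\qquad 0\le i\le k-t.
\]
We call $[t+2i]$ the \emph{core} of $\ha_i$. The Erd\H{o}s--Ko--Rado Theorem \cite{EKR} has the following extension to all $t$ and $n$.

\begin{thm}[Ahlswede--Khachatrian \cite{AK97}]\label{thm-ak}
Let $k\ge t\ge2$ and $n\ge 2k-t$. If $\hf\subset\binom{[n]}{k}$ is $t$-intersecting, then $|\hf|\le\max_i|\ha_i|$. Equality holds only if $\hf$ is isomorphic to one of the $\ha_i$.
\end{thm}

The \emph{covering number} $\tau(\hf)$ is the smallest size of a set that meets every edge. Thus $\tau(\hf)>d$ means that every set of at most $d$ points is avoided by some edge. Since $\tau(\ha_i)\le i+1$, the extremal families in Theorem~\ref{thm-ak} have small covering number unless $n$ is close to $2k$. This leads to the following question.

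\begin{prob}\label{prob}
For $n>2k-t$, determine
\[
m_t(n,k,s)=\max\Big\{|\hf|\colon \hf\subset\binom{[n]}{k}\text{ is $t$-intersecting and }\tau(\hf)\ge s\Big\}.
\]
\end{prob}

For $t=1$, progress has come one value of $s$ at a time. Hilton and Milner \cite{HM} solved the case $s=2$. Frankl \cite{F80} solved the case $s=3$ for large $n$. After work of Frankl and Wang \cite{FW25} and of Kupavskii \cite{K}, that case was recently completed.

\begin{thm}[Frankl--Wang \cite{FW25,FW26}]\label{thm-fw}
For $n\ge2k\ge8$,
\[
m_1(n,k,3)=\binom{n-1}{k-1}-\binom{n-k}{k-1}-\binom{n-k-1}{k-1}+\binom{n-2k}{k-1}+\binom{n-k-2}{k-3}+3.
\]
\end{thm}

For $s=4$ see \cite{FOT}. The case $s=k$ is a well-known problem of Erd\H{o}s and Lov\'asz \cite{EL}, and in \cite{FW26} an exact solution for general $s$ is described as hopeless.

For $t\ge2$, the case $s=2$ follows from the nontrivial intersection theorem of Frankl \cite{F78} (for large $n$) and of Ahlswede and Khachatrian \cite{AK96}. We know of no general result for $s\ge3$. A related parameter is the \emph{$t$-covering number}, the least size of a set meeting every edge in $t$ points. Yao, Liu and Wang \cite{YLW} found, for large $n$, the largest $t$-intersecting families with $t$-covering number at least $t+2$. That is a different problem: one of their extremal families has $t-1$ points common to all edges.

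We show that Problem~\ref{prob} has a single answer for all $s\le t+1$. Put $d=s-1$. If $\hf$ is $t$-intersecting and $\tau(\hf)>d$, then $k\ge t+d$, because any $d$ points of an edge are avoided by another edge.

\begin{example}\label{ex}
Let $k\ge t+d$ and $n>2k-t$. For $0\le i\le k-t$ define
\[
\hh_i=\hh_i(n,k,t,d)=\big\{F\in\ha_i\colon |F\cap[k+d]|\ge t+d\big\}\cup\binom{[k+d]}{k}.
\]
\end{example}

A $k$-subset of $[k+d]$ misses exactly $d$ points of $[k+d]$. Hence $\hh_i$ is $t$-intersecting and $\tau(\hh_i)\ge d+1$. It follows directly from the definition that
\begin{equation}\label{eq-HA}
\hh_i=\ha_i\qquad\text{for } d\le i\le k-t.
\end{equation}
For $d=1$ the families $\hh_i$ are those of \cite{HM,F78,AK96}. For $d=2$ the family $\hh_1$ appears in \cite{YLW}.

\begin{thm}\label{thm-main}
For every $t\ge2$ there is $n_0(t)$ with the following property. Let $1\le d\le t$, $k\ge t+d$, $n>2k-t$ and $n\ge n_0(t)$. Then
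\[
m_t(n,k,d+1)=\max_{0\le i\le k-t}|\hh_i|,
\]
and every extremal family is isomorphic to one of the $\hh_i$.
\end{thm}

The bound $n_0(t)$ does not depend on $k$. So for each $t$ only finitely many pairs $(n,k)$ are left out, and for large $k$ the whole range $n>2k-t$ is covered. The missing case $t=d=1$ is the Hilton--Milner Theorem.

The restriction $d\le t$ is sharp. Proposition~\ref{prop-sharp} shows that for every $d>t$ the formula fails for infinitely many $(n,k)$. Theorem~\ref{thm-fw} concerns the first pair $(t,d)=(1,2)$ beyond this boundary.

For multiply intersecting families the restriction on the covering number disappears. Call $\hf$ \emph{$r$-wise $q$-intersecting} if any $r$ edges, not necessarily distinct, have at least $q$ common points.

\begin{cor}\label{cor-main}
Let $r\ge3$, $q\ge1$ and $s\ge2$, and put $d=s-1$ and $t=(r-2)d+q$. Suppose that $k\ge t+d$, $n\ge n_0(t)$ and
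\[
n>(k-t+1)\Big(2+\frac{t-1}{s}\Big).
\]
Then the largest $r$-wise $q$-intersecting $k$-graphs on $[n]$ with covering number at least $s$ have size $\max_{0\le i\le d}|\hh_i|$. Each of them is isomorphic to one of $\hh_0,\dots,\hh_d$.
\end{cor}

For $q=1$ the displayed condition holds whenever $n\ge rk$. For $k<t+d$ no such family exists. The case $s=2$, $q=1$ was conjectured by Hilton and Milner \cite{HM} and proved for large $n$ by O'Neill and Verstra\"ete \cite{OV}; see also \cite{BL,CLLW}.

The proof of Theorem~\ref{thm-main} rests on one observation. If $d\le t$, then every edge contains a $d$-subset $D$ of any fixed edge, and an edge avoiding $D$ controls all edges containing $D$. Section~3 uses this for families close to a Frankl family. Section~4 uses it to reduce the case of bounded $k$ to Theorem~\ref{thm-ak} on $k+d$ points. In Section~5 we show that for large $k$ an extremal family is always close enough to a Frankl family.

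\section{Preliminaries}

In Sections 2--5 we assume $t\ge2$, $1\le d\le t$, $k\ge t+d$ and $n>2k-t$. We call $\hf\subset\binom{[n]}{k}$ \emph{admissible} if it is $t$-intersecting and $\tau(\hf)>d$. We call it \emph{extremal} if moreover $|\hf|=m_t(n,k,d+1)$. An extremal family satisfies $|\hf|\ge|\hh_i|$ for all $i$. We write
\[
p=\frac kn,\qquad N=\binom{n-t-d}{k-t-d},\qquad u=\binom{n-k-2t}{k-t-d}.
\]

We need two facts on the sizes of the Frankl families. Put $\nu_j=(k-t+1)(2+\frac{t-1}{j})$. Since
\begin{align*}
|\ha_i\setminus\ha_{i+1}|&=\binom{t+2i}{t+i}\binom{n-t-2i-2}{k-t-i},\\
|\ha_{i+1}\setminus\ha_i|&=\binom{t+2i}{t+i-1}\binom{n-t-2i-2}{k-t-i-1},
\end{align*}
we have, as in \cite{AK97},
\begin{equation}\label{eq-sign}
|\ha_i|-|\ha_{i+1}|\quad\text{has the same sign as}\quad n-\nu_{i+1}.
\end{equation}
Choosing $t+i$ points of the core first gives
\begin{equation}\label{eq-Ai}
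|\ha_i|\le\binom{t+2i}{i}\binom{n-t-i}{k-t-i}\le2^t(4p)^i|\ha_0|.
\end{equation}

We use the following stability version of Theorem~\ref{thm-ak}.

\begin{thm}[Ellis--Keller--Lifshitz \cite{EKL}]\label{thm-ekl}
For every $t$ and $\zeta>0$ there is $C>0$ such that the following holds. Let $\zeta n<k<(\frac12-\zeta)n$ and let $m$ be a positive integer. If $\hf\subset\binom{[n]}{k}$ is $t$-intersecting and
\[
|\hf|>\max_i|\ha_i|-\frac1C\binom{n-m}{k},
\]
then $|\hf\setminus\hg|<C\binom{n-m}{k-m}$ for an isomorphic copy $\hg$ of some $\ha_j$ with $j\le C$.
\end{thm}

Two families are \emph{cross-intersecting} if each member of one meets each member of the other. The next lemma is Hilton's form of the Kruskal--Katona Theorem; cf.\ \cite{FW26}.

\begin{lem}[\cite{Hilton}]\label{lem-hilton}
Let $m\ge a+b$, and let $\ha\subset\binom{[m]}{a}$ and $\hb\subset\binom{[m]}{b}$ be cross-intersecting. Then the first $|\ha|$ $a$-sets and the first $|\hb|$ $b$-sets in the lexicographic order are also cross-intersecting.
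\end{lem}

For $x<y$, the \emph{shift} $\sigma_{xy}$ replaces each edge $F$ with $y\in F$, $x\notin F$ by $(F\setminus\{y\})\cup\{x\}$, unless that set is already an edge. Shifts preserve the size and the $t$-intersecting property. Finitely many of them produce a \emph{shifted} family, that is, one fixed by all shifts.

\begin{lem}[Frankl; see \cite{F87}]\label{lem-walk}
A shifted $t$-intersecting $k$-graph is contained in $\bigcup_{i\ge0}\ha_i$.
\end{lem}

A \emph{$t$-cover} of $\hf$ is a set meeting every edge in at least $t$ points. In an admissible family any $d$ points of a $t$-cover are avoided by an edge, so every $t$-cover has at least $t+d$ points. Let $\hht(\hf)$ be the family of $t$-covers of size exactly $t+d$.

\begin{prop}\label{prop-T}
Let $n\ge2k$, let $\hf$ be extremal, and put $\hht=\hht(\hf)$.
\begin{itemize}
\item[(i)] $\hht$ is $t$-intersecting.
\item[(ii)] For every $d$-set $D$, the members of $\hht$ containing $D$ cover at most $k+d$ points.
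\end{itemize}
\end{prop}

\begin{proof}
(i) A $k$-set containing a $t$-cover can be added to $\hf$, so it is an edge. If $T,T'\in\hht$, then by $n\ge2k$ they extend to $k$-sets with intersection $T\cap T'$. Hence $|T\cap T'|\ge t$.

(ii) Take an edge $E$ disjoint from $D$. If $D\subset T\in\hht$, then $|T\cap E|\ge t=|T\setminus D|$. Thus $T\subset D\cup E$.
\end{proof}

The following estimate comes from the branching argument of \cite{EL,F80}.

\begin{lem}\label{lem-branch}
If $n\ge(t+1)k^2$ and $\hf$ is admissible, then
\[
|\hf|\le\Big(|\hht(\hf)|+2^{2t+1}\frac{k^{d+2}}{n}\Big)N.
\]
\end{lem}

\begin{proof}
At most $|\hht(\hf)|N$ edges contain a member of $\hht(\hf)$. To count the others, fix a smallest $t$-cover $T$ and put $m=\max\{|T|,t+d+1\}$. For each set $S$ that is not a $t$-cover, fix an edge $E_S$ with $|E_S\cap S|<t$.

Let $F$ be an edge containing no member of $\hht(\hf)$. It contains a $t$-subset of $T$. If $S\subset F$ and $|S|<m$, then $S$ is not a $t$-cover, so $F$ contains one of the at most $k$ points of $E_S\setminus S$. Hence there are at most
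\[
\binom mtk^{m-t}\binom{n-m}{k-m}
\]
such edges. Increasing $m$ by one multiplies this expression by at most $(t+1)k^2/n\le1$. So it is at most its value for $m=t+d+1$, which is at most $2^{2t+1}k^{d+1}pN$.
\end{proof}

\section{Some inequalities}

The first result identifies a large admissible family once it is known to be close to some $\ha_i$.

\begin{prop}\label{prop-local}
Let $0\le i<d$ and $K=[t+2i]$. Let $\hf$ be admissible, with $|\hf|\ge|\hh_i|$ and $|\hf\setminus\ha_i|<u$. If $i>0$, assume in addition that
\begin{equation}\label{eq-miss}
|K\setminus E|\le d\qquad\text{for all }E\in\hf.
\end{equation}
Then $\hf$ is isomorphic to $\hh_i$.
\end{prop}

\begin{proof}
The hypotheses give
\begin{equation}\label{eq-deficit}
|\hf\cap\ha_i|>|\hh_i\cap\ha_i|-u.
\end{equation}

We first check that \eqref{eq-miss} also holds for $i=0$. Suppose that $|K\setminus E|=j>d$ for an edge $E$. Choose $Z\subset E\setminus K$ of size $k+d-t$. Every edge containing $K$ has at least $j$ points in $E\setminus K$, and hence at least $d$ points in $Z$. There are exactly $|\hh_0\cap\ha_0|$ $k$-sets that contain $K$ and have at least $d$ points in $Z$. Fix a $d$-set $B\subset Z$. The sets $K\cup B\cup Y$, where $|Y|=k-t-d$ and $Y\cap(K\cup E)=\emptyset$, are among them and are not edges. There are $\binom{n-k-j}{k-t-d}\ge u$ such sets, contradicting \eqref{eq-deficit}.

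Now let $i$ be arbitrary. For each $d$-set $D\subset K$ fix an edge $E_D$ disjoint from $D$. By \eqref{eq-miss} we have $E_D\cap K=K\setminus D$. So $M_D=E_D\cup D$ is a $(k+d)$-set containing $K$. For $D\subset I\subset K$ with $|I|\ge t+i$, put
\[
\hh(I,D)=\Big\{F\in\binom{[n]}{k}\colon F\cap K=I,\ |F\cap M_D|\ge t+d\Big\}.
\]
Every edge $F$ with $F\cap K=I$ belongs to $\hh(I,D)$, because $|F\cap E_D|\ge t$. Also, $|\hh(I,D)|$ equals the number of members of $\hh_i$ that meet $K$ in $I$. Since $d\le t$, every $I\subset K$ with $|I|\ge t+i$ contains a $d$-set. Summing over $I$, we see that \eqref{eq-deficit} implies
\begin{equation}\label{eq-class}
|\hh(I,D)\setminus\hf|<u\qquad\text{for all such $I$ and $D$.}
\end{equation}

\begin{claim}\label{claim}
Let $E\in\hf\setminus\ha_i$ and $D\in\binom Kd$. If $|(K\setminus E)\cup D|\le t+i$, then $E\subset M_D$.
\end{claim}

\begin{proof}
Put $j=|K\setminus E|$, so that $i<j\le d$. If $E\not\subset M_D$, then $E$ misses at least $d+1$ points of $M_D$. At least $d+1-j$ of these lie outside $K$. Choose a $(d-i)$-set $B\subset M_D\setminus K$ containing $d+1-j$ of them. Choose also a $(t+i)$-set $I$ with $(K\setminus E)\cup D\subset I\subset K$.

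Then $|I\cup B|=t+d$ and $|(I\cup B)\cap E|\le t-1$. Hence $I\cup B\cup Y\in\hh(I,D)\setminus\hf$ for every $(k-t-d)$-set $Y$ disjoint from $K\cup B\cup E$. As $|K\cup B\cup E|\le k+2t$, there are at least $u$ choices of $Y$. This contradicts \eqref{eq-class}.
\end{proof}

Suppose that $D,D'\in\binom Kd$ differ in one element. Then $|K|>d$. It follows that $t+i\ge d+1$: for $i=0$ because $|K|=t$, and for $i>0$ because $t\ge d$. Claim~\ref{claim}, applied to $E_{D'}$ and $D$, gives $M_{D'}=M_D$. Therefore all the sets $M_D$ equal one set $M$.

Every edge in $\ha_i$ contains some $D$, so it has at least $t+d$ points in $M$. For an edge $E\notin\ha_i$, choose $D\supset K\setminus E$; then Claim~\ref{claim} gives $E\subset M$. Thus $\hf$ is contained in a copy of $\hh_i$, and $|\hf|\ge|\hh_i|$ forces equality.
\end{proof}

The remaining lemmas of this section serve to verify $|\hf\setminus\ha_0|<u$ when $p$ is small.

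\begin{lem}\label{lem-u}
If $n\ge6k$ and $k\ge\ell\ge2t$, then $\binom{n-\ell}{k-\ell}\le2^kp^{\ell-2t}u$.
\end{lem}

\begin{proof}
We have $\binom{n-\ell}{k-\ell}\le p^{\ell-t-d}N$ and $u/N\ge(1-\frac{k+t}{n-k})^k\ge2^{-k}$.
\end{proof}

\begin{lem}\label{lem-H0}
For every $\lambda_0>0$ there is $c=c(t,\lambda_0)>0$ such that $k\ge4t$ and $k^2/n\ge\lambda_0$ imply
\[
|\hh_0|\ge(1-e^{-ck^2/n})|\ha_0|.
\]
\end{lem}

\begin{proof}
Put $\lambda=k^2/n$. Generate a uniformly random member of $\ha_0$ by drawing its $k-t$ points outside $[t]$ one at a time. As long as fewer than $d$ of them lie in $[t+1,k+d]$, the next one does so with probability at least $k/(2n)$. Divide the draws into $d$ groups, each with at least $k/(2t)$ draws. We see that the set belongs to $\hh_0$ with probability at least $(1-e^{-\lambda/(4t)})^d$.

The function $1-(1-e^{-\lambda/(4t)})^d$ is continuous, is less than $1$, and is at most $de^{-\lambda/(4t)}$. Hence it is at most $e^{-c\lambda}$ on $[\lambda_0,\infty)$ for a suitable $c>0$.
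\end{proof}

Let $\varphi(\ell)=\binom{n-t-\ell}{k-t}/|\ha_0|$. This is the proportion of members of $\ha_0$ that avoid $[t+1,t+\ell]$.

\begin{lem}\label{lem-out}
Let $n\ge6k$ and let $\hf$ be $t$-intersecting. If $|\hf\cap\ha_0|\ge(1-\varphi(\ell))|\ha_0|$ for some $1\le\ell\le k+1$, then
\[
|\hf\setminus\ha_0|\le2^t\binom{n-t-\ell}{k-\ell}.
\]
In particular, $\hf\subset\ha_0$ if $\ell=k+1$.
\end{lem}

\begin{proof}
For $J\subset[t]$ put $\hf_J=\{F\setminus[t]\colon F\in\hf,\ F\cap[t]=J\}$. If $J\ne[t]$, then $\hf_J$ and $\hf_{[t]}$ are cross-intersecting on $[t+1,n]$. The lexicographic initial segment of size $|\hf_{[t]}|$ contains all $(k-t)$-sets meeting $[t+1,t+\ell]$. By Lemma~\ref{lem-hilton}, every member of the initial segment of size $|\hf_J|$ contains $[t+1,t+\ell]$. Thus
\[
|\hf_J|\le\binom{n-t-\ell}{k-|J|-\ell}\le\binom{n-t-\ell}{k-\ell}.
\]
Now sum over $J$.
\end{proof}

In the next proof we exhibit a gap that a single shift cannot cross. This device is taken from \cite{EKL}.

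\begin{lem}\label{lem-core}
For every $c>0$ there is $C=C(t,c)$ such that the following holds for $n\ge Ck$. If $\hf$ is $t$-intersecting and $|\hf|\ge c|\ha_0|$, then after a permutation of $[n]$ we have
\[
|\hf\cap\ha_0|\ge(1-\varphi(t+2))|\ha_0|.
\]
\end{lem}

\begin{proof}
Take $C\ge8$ so large that $(t+2)p\le c/3$ and $2^{t+3}p\le c/3$. Let $\Delta(\hg)$ be the largest number of edges of $\hg$ containing a common $t$-set. Since $1-\varphi(t+2)\le(t+2)p$, it suffices to prove $\Delta(\hf)\ge|\hf|/3$.

Let $\hg$ be any $t$-intersecting $k$-graph with $|\hg|=|\hf|$ and $\Delta(\hg)\ge|\hf|/3$. We may assume that $[t]$ attains this maximum. Lemma~\ref{lem-out} with $\ell=t+2$ gives $|\hg\setminus\ha_0|\le2^tp^2|\ha_0|\le|\hf|/3$. So in fact $\Delta(\hg)\ge2|\hf|/3$.

Now transform $\hf$ by shifts into a shifted family $\hf^*$. By Lemma~\ref{lem-walk} and \eqref{eq-Ai},
\[
|\hf^*\setminus\ha_0|\le2^{t+3}p|\ha_0|\le|\hf|/3.
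\]
Hence $\Delta(\hf^*)\ge2|\hf|/3$. One shift at most doubles $\Delta$: an edge containing a $t$-set $S$ after $\sigma_{xy}$ comes from an edge containing $S$ or, if $x\in S$ and $y\notin S$, from one containing $(S\setminus\{x\})\cup\{y\}$. Going backwards through the shifts and using the previous paragraph at each step, we obtain $\Delta(\hf)\ge2|\hf|/3$.
\end{proof}

\section{The case of bounded $k$}

For $0\le i\le d$ put $\hb_i=\ha_i(k+d,t+d,t)$, and let $b=\max_i|\hb_i|$. Let $K$ be the core of $\hb_i$. By adding points of $K$ first, one sees that
\begin{equation}\label{eq-extend}
\begin{gathered}
\text{every $X\subset[k+d]$ with $|X|\le t+d$ and $|X\setminus K|\le d-i$}\\
\text{is contained in a member of $\hb_i$.}
\end{gathered}
\end{equation}

The next lemma extends Theorem~\ref{thm-ak}. The bound on the ground set is replaced by a local condition.

\begin{lem}\label{lem-kernel}
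Let $\hht\subset\binom{[n]}{t+d}$ be $t$-intersecting. Suppose that, for every $d$-set $D$, the members of $\hht$ containing $D$ cover at most $k+d$ points. Then $|\hht|\le b$, and equality holds only if $\hht$ is isomorphic to some $\hb_i$.
\end{lem}

\begin{proof}
We may assume that $T_0=[t+d]\in\hht$. For $S\subset T_0$, let $V(S)$ be the set of points outside $T_0$ covered by members of $\hht$ that contain $S$. Then $|V(D)|\le k-t$ for every $d$-set $D\subset T_0$.

Apply shifts $\sigma_{xy}$ with $t+d<x<y$ until none of them changes the family. Call the result $\hht^*$, and define $V^*(S)$ accordingly. These shifts do not change the intersection of any member with $T_0$. They also do not increase $|V(S)|$: if $x\in V(S)$ then no point is added, and otherwise $x$ can enter only by replacing $y$ altogether. At the end $V^*(S)$ is an initial segment of $[t+d+1,n]$. Therefore $V^*(D)\subset[t+d+1,k+d]$ for every $d$-set $D\subset T_0$.

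Each member of $\hht^*$ has at least $t\ge d$ points in $T_0$. Hence $\hht^*\subset\binom{[k+d]}{t+d}$, and Theorem~\ref{thm-ak} gives $|\hht|\le b$.

Suppose that equality holds. Then $\hht^*$ is a copy of some $\hb_i$ on $[k+d]$, with core $K$, say. By Theorem~\ref{thm-ak} it is enough to show that $\hht$ itself covers at most $k+d$ points. We distinguish two cases.

\medskip
\noindent{\bf Case 1.} $i<d$.

Let $S\subset K\cap T_0$ with $|S|=d+1$. Since $d+2\le t+d$, \eqref{eq-extend} shows that $|V(S)|\ge|V^*(S)|=k-t$. Hence $V(D)=V(S)$ for all $d$-sets $D\subset S$. It follows that $V(D)$ is the same set $V$ for all $d$-sets $D\subset K\cap T_0$.

Every member of $\hht^*$ shares at least $t$ points of $K$ with $T_0$. The same is then true for every member of $\hht$. So every member of $\hht$ contains such a $D$ and lies in $T_0\cup V$.

\medskip
\noindent{\bf Case 2.} $i=d$.

Now $\hht^*=\binom{K}{t+d}$ with $|K|=t+2d$. So for $R\subset T_0$, exactly $\binom{d}{|R|}$ members of $\hht$ meet $T_0$ in $T_0\setminus R$. In particular, for each $d$-set $D\subset T_0$ there is a unique $d$-set $P_D$ outside $T_0$ with $(T_0\setminus D)\cup P_D\in\hht$.

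We claim that $P_D=P_{D'}$ whenever $|D\cup D'|=d+1$. For $d=1$ this is immediate from the $t$-intersecting property. For $d\ge2$, choose a $(d-1)$-set $R\subset T_0\setminus(D\cup D')$. There are $d$ different $(d-1)$-sets $Y$ outside $T_0$ with $(T_0\setminus R)\cup Y\in\hht$. As $|T_0\setminus(R\cup D)|=t-d+1$, each of them is contained in $P_D$. So $P_D$ is their union, and so is $P_{D'}$.

Thus all the $P_D$ equal one $d$-set $P$. Any $T\in\hht$ contains a $d$-set $D\subset T_0$ and has $t$ points in $(T_0\setminus D)\cup P$. Hence $T\subset T_0\cup P$, a set of size $t+2d\le k+d$.
\end{proof}

For $T\in\hb_i$, all $k$-sets meeting $[k+d]$ in exactly $T$ belong to $\hh_i$. Therefore
\[
\max_i|\hh_i|\ge b\binom{n-k-d}{k-t-d}\ge b\Big(1-\frac{k^2}{n}\Big)N.
\]
By Lemma~\ref{lem-branch}, every extremal $\hf$ with $n\ge(t+1)k^2$ satisfies
\begin{equation}\label{eq-many}
|\hht(\hf)|\ge b\Big(1-\frac{k^2}{n}\Big)-2^{2t+1}\frac{k^{d+2}}{n}.
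\end{equation}

\begin{prop}\label{prop-bounded}
If $n$ is sufficiently large in terms of $k$, then every extremal family is isomorphic to one of $\hh_0,\dots,\hh_d$.
\end{prop}

\begin{proof}
Let $\hf$ be extremal. For large $n$, \eqref{eq-many} gives $|\hht(\hf)|\ge b$. By Proposition~\ref{prop-T} and Lemma~\ref{lem-kernel} we may assume that $\hht(\hf)=\hb_i$. Put $K=[t+2i]$ and $M=[k+d]$. It suffices to prove $\hf\subset\hh_i$.

If $i=d$, then every $(t+d)$-subset of $K$ is a $t$-cover. So no edge misses $d+1$ points of $K$, and $\hf\subset\ha_d=\hh_d$.

Let $i<d$. Suppose that an edge $E\notin\ha_i$ is not contained in $M$. Then there is a $(d+1)$-set $X\subset M\setminus E$ with at least $i+1$ points in $K$. By \eqref{eq-extend}, $X$ lies in a member of $\hb_i$. This member meets $E$ in fewer than $t$ points, a contradiction. Hence all edges outside $\ha_i$ are subsets of $M$.

In particular, for each $d$-set $D\subset K$, an edge avoiding $D$ must equal $M\setminus D$. Every edge in $\ha_i$ contains such a $D$, and so has at least $t+d$ points in $M$. Thus $\hf\subset\hh_i$.
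\end{proof}

\section{Proof of Theorem \ref{thm-main}}

Let $\hf$ be extremal. We must show that $\hf$ is isomorphic to some $\hh_i$. By Proposition~\ref{prop-bounded} it is enough to do so for all $k\ge k_0(t)$ and all $n>2k-t$.

Put $C_1=2^{2t+3}t^t$, and let $c_1=c(t,1/C_1)$ be given by Lemma~\ref{lem-H0}. Choose $C_2\ge2^{t+3}+2$ such that $C_2^{\,c_1/8}\ge4$ and such that Lemma~\ref{lem-core} holds with $c=1-e^{-c_1/C_1}$ and $C=C_2$. From now on $k$ is large in terms of $t$, and all implied constants depend only on $t$. We distinguish three cases.

\medskip
\noindent{\bf Case 1.} $n\ge C_1k^2$.

Write $\hht=\hht(\hf)$. Since $b\ge\binom{k+d-t}{d}\ge(k/t)^d$, \eqref{eq-many} gives $|\hht|\ge\frac12(k/t)^d$. By Proposition~\ref{prop-T}(i), every member of $\hht$ contains a $t$-subset of one fixed member. So we may assume that $[t]$ is contained in at least $c_2k^d$ members of $\hht$, where $c_2=c_2(t)>0$.

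By Proposition~\ref{prop-T}(ii) and $d\le t$, these members lie in a set $M$ of size at most $k+d$. For the same reason, each $(t+1)$-set lies in at most $k^{d-1}$ members of $\hht$.

Let $E\in\hf\setminus\ha_0$. Every member of $\hht$ containing $[t]$ must contain a point of $(E\cap M)\setminus[t]$. Hence $|E\cap M|\ge\ell:=\lceil c_2k\rceil$. By Lemma~\ref{lem-u} and $p\le1/k$,
\[
|\hf\setminus\ha_0|\le2^{k+d}\binom{n-\ell}{k-\ell}\le2^{2k+d}k^{2t-\ell}u<u.
\]
By Proposition~\ref{prop-local}, $\hf$ is isomorphic to $\hh_0$.

\medskip
\noindent{\bf Case 2.} $C_2k\le n<C_1k^2$.

By Lemma~\ref{lem-H0},
\begin{equation}\label{eq-low}
|\hf|\ge(1-e^{-c_1pk})|\ha_0|\ge(1-e^{-c_1/C_1})|\ha_0|.
\end{equation}
By Lemma~\ref{lem-core} we may assume that $|\hf\cap\ha_0|\ge(1-\varphi(\ell))|\ha_0|$ holds for $\ell=t+2$. It fails for $\ell=k+1$, by Lemma~\ref{lem-out} and $\hf\not\subset\ha_0$. Let $\ell\in[t+2,k]$ be the largest value for which it holds. Lemma~\ref{lem-out} gives
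\[
|\hf\setminus\ha_0|\le2^t\binom{n-t-\ell}{k-t-2}\le\binom{n-t-\ell-2}{k-t-1}=\big(\varphi(\ell+1)-\varphi(\ell+2)\big)|\ha_0|.
\]
The second inequality holds because the ratio of the two binomial coefficients is at least $(n-2k)/(8k)\ge2^t$.

By the maximality of $\ell$ we have $|\hf\cap\ha_0|<(1-\varphi(\ell+1))|\ha_0|$. Hence $|\hf|<(1-\varphi(\ell+2))|\ha_0|$. Comparing with \eqref{eq-low}, we get
\[
e^{-c_1pk}>\varphi(\ell+2)\ge(1-2p)^{\ell+2}\ge e^{-3p(\ell+2)}.
\]
Thus $\ell\ge c_1k/4$, and $\ell-2t\ge c_1k/8$. Lemmas~\ref{lem-out} and~\ref{lem-u} now yield
\[
|\hf\setminus\ha_0|\le2^{t+k}p^{\,c_1k/8}u\le2^{t-k}u<u.
\]
By Proposition~\ref{prop-local}, $\hf$ is again isomorphic to $\hh_0$.

\medskip
\noindent{\bf Case 3.} $n<C_2k$.

First suppose that $n\le\nu_d$. By \eqref{eq-sign}, $\max_i|\ha_i|$ is attained at some $i\ge d$, and then $\ha_i=\hh_i$. Theorem~\ref{thm-ak} shows that $\hf$ is isomorphic to some $\ha_j$. Since $\tau(\ha_j)\le j+1$, we have $j\ge d$, so $\ha_j=\hh_j$.

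Now let $n>\nu_d$. As $(t-1)/d\ge1/2$, we have $2.4k\le n<C_2k$. In this range
\begin{equation}\label{eq-theta}
\binom{n-k-x}{k-y}=\Theta(u)\quad\text{for bounded $x,y$,}\qquad\text{and}\qquad u=\Omega(1.4^k).
\end{equation}
For $j<d$, a member of $\ha_j\setminus\hh_j$ has at most $d-j-1$ points in $[t+2j+1,k+d]$. Therefore
\begin{equation}\label{eq-loss}
|\ha_j\setminus\hh_j|=O(k^{d-j-1}u)\qquad\text{for }j<d.
\end{equation}
By \eqref{eq-sign}, $\max_i|\ha_i|$ is attained at some $i<d$. Hence $|\hf|\ge\max_i|\ha_i|-O(k^du)$.

Take $m=k-\lceil\sqrt k\rceil$. Then
\[
\binom{n-m}{k}\ge(1+1/C_2)^{\sqrt k}\binom{n-k}{k},
\]
which exceeds any constant multiple of $k^du$ for large $k$. So Theorem~\ref{thm-ekl} applies. After a permutation of $[n]$, there is $j=O(1)$ with
\begin{equation}\label{eq-close}
|\hf\setminus\ha_j|=O\big(n^{\sqrt k+1}\big)=o(u).
\end{equation}
Let $K=[t+2j]$.

Suppose that $j\ge d$ and that there is an edge $E\notin\ha_j$. Choose a $(t+j)$-set $I\subset K$ containing $j+1$ points missed by $E$. The $k$-sets $I\cup Y$ with $Y\cap(K\cup E)=\emptyset$ belong to $\ha_j\setminus\hf$. By \eqref{eq-theta} there are $\Omega(u)$ of them. Together with \eqref{eq-close} this gives $|\hf|<|\ha_j|=|\hh_j|$, a contradiction. Hence $\hf=\ha_j=\hh_j$.

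Finally let $j<d$. In view of \eqref{eq-close} and Proposition~\ref{prop-local}, it remains to verify \eqref{eq-miss} when $j>0$. Suppose that an edge $E$ misses $d+1$ points of $K$. Since $d+1\le t+j$, some $(t+j)$-set $I\subset K$ contains these points. Consider the $k$-sets $I\cup B\cup Y$, where $B$ is a $(d-j)$-subset of $E\setminus K$ and $Y\cap(K\cup E)=\emptyset$. They belong to $\ha_j$ and meet $E$ in at most $t-1$ points. By \eqref{eq-theta} there are $\Omega(k^{d-j}u)$ of them. Now \eqref{eq-loss} and \eqref{eq-close} give $|\hf|<|\hh_j|$, a contradiction.

This completes the proof of Theorem~\ref{thm-main}. \qed

\begin{proof}[Proof of Corollary \ref{cor-main}]
Let $\hf$ be $r$-wise $q$-intersecting with $\tau(\hf)>d$. Suppose that $|F\cap F'|<t=(r-2)d+q$ for two edges. Then there are $r-2$ subsets of $F\cap F'$, each of size at most $d$, whose removal leaves fewer than $q$ points. Choosing an edge that avoids each of these subsets, we obtain $r$ edges with fewer than $q$ common points. This contradiction shows that $\hf$ is $t$-intersecting.

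Note that $t\ge d+1\ge2$ and $n>\nu_{d+1}\ge2k-t+1$. So Theorem~\ref{thm-main} applies. By \eqref{eq-HA} and \eqref{eq-sign}, $|\hh_i|<|\hh_d|$ for $i>d$.

It remains to check that $\hh_i$ is $r$-wise $q$-intersecting for $i\le d$. Take $r$ of its members. Each of them misses at most $d$ points of the core. If two of them belong to $\ha_i$, then at least $t+2i-2i-(r-2)d=q$ points of the core are common to all. Otherwise $r-1$ of them are subsets of $[k+d]$, and the remaining one has at least $t+d$ points there. Then at least $t+d-(r-1)d=q$ points are common to all.
\end{proof}

\section{Concluding remarks}

Cases 1 and 2 of Section~5 show that $\hh_0$ is the only extremal family when $k\ge k_0(t)$ and $n\ge C_2k$. In that range, for $1\le d\le t$,
\begin{align*}
m_t(n,k,d+1)={}&\binom{n-t}{k-t}-\sum_{j=0}^{d-1}\binom{k+d-t}{j}\binom{n-k-d}{k-t-j}\\
&+\binom{k+d}{d}-\binom{k+d-t}{d}.
\end{align*}

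Next we show that the condition $d\le t$ cannot be weakened.

\begin{prop}\label{prop-sharp}
Let $d>t\ge1$ and $c=\max\{2^{t+3},2d+2\}$. If $n=ck$ and $k$ is sufficiently large, then $m_t(n,k,d+1)>\max_i|\hh_i|$.
\end{prop}

\begin{proof}
Choose $k$-sets $E_1,\dots,E_{2d+1}\subset[t+1,n]$ such that any two share exactly $t$ points and no point lies in three of them. Let $\hf$ consist of these sets and of all members of $\ha_0$ that meet each of them in at least $t$ points. Then $\hf$ is $t$-intersecting and $\tau(\hf)\ge d+1$.

Put $v=\binom{n-k}{k}$. Both $v$ and $|\ha_0|/v$ are exponentially large in $k$. With constants depending on $t$ and $d$,
\[
|\ha_0\setminus\hf|=O(k^{t-1}v),\qquad
|\ha_0\setminus\hh_0|\ge\binom{k+d-t}{d-1}\binom{n-k-d}{k-t-d+1}=\Omega(k^{d-1}v).
\]
Moreover $|\hh_i\setminus\ha_i|\le\binom{k+d}{d}=o(v)$ for every $i$. Since $d>t$, it follows that $|\hf|>|\hh_0|$. For $i\ge1$, \eqref{eq-Ai} gives $|\ha_i|\le|\ha_0|/2$, whereas $|\hf|=(1-o(1))|\ha_0|$.
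\end{proof}

Two things are not settled here. First, we do not determine $m_t(n,k,s)$ for $s\ge t+2$. In particular, nothing new is proved about ordinary intersecting families. Second, finitely many pairs $(n,k)$ remain for each $t$. For $d=1$ the formula has no exceptions by \cite{AK96}, and we expect the same for all $d\le t$.

\end{document}
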